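# SPARSISTENCY AND RATES OF CONVERGENCE IN PENALIZED COVARIANCE ESTIMATION: A FIRST-ORDER PROOF

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Lam and Fan (2009) that penalized likelihood estimates a sparse precision matrix at the Frobenius rate $\{(p_n+s_n)\log p_n/n\}^{1/2}$, and of its companion theorem on sparsistency. Here $p_n$ is the dimension, $s_n$ counts the nonzero off-diagonal entries and $n$ is the sample size. The rate follows from one derivative of the objective function, taken along the segment from the truth to the estimator. The log-determinant is never expanded, and the $L_1$, SCAD and hard-thresholding penalties are treated together. The argument also applies to every nearby local minimizer, allows smaller tuning parameters, and removes the logarithm for unbiased penalties. The same lemma covers sparse covariance matrices and sparse Cholesky factors.

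**1. Introduction.** Graphical modeling, classification and portfolio allocation all call for the inverse of a large covariance matrix, and sparsity is a standard way to make its estimation feasible. Let $y_1,\dots,y_n$ be i.i.d. vectors of dimension $p_n\ge2$, with mean zero and covariance matrix $\Sigma_0$, and let $S=n^{-1}\sum_i y_iy_i^T$. The precision matrix $\Omega_0=\Sigma_0^{-1}$ is estimated by minimizing

$$q_1(\Omega)=\operatorname{tr}(S\Omega)-\log|\Omega|+\sum_{i\ne j}p_{\lambda_n}(|\omega_{ij}|)\tag{1.1}$$

over positive definite matrices. Common penalties are the $L_1$-penalty $\lambda t$, the hard-thresholding penalty $\lambda^2-(\lambda-t)_+^2$ and the SCAD penalty of Fan and Li (2001). An estimator is *sparsistent* if, with probability tending to one, it vanishes wherever the true matrix does.

Rothman et al. (2008) found the rate of convergence for the $L_1$-penalty. They expanded the log-determinant, bounded an integral remainder of Kronecker products, and showed that the objective function on a shrinking sphere exceeds its value at the center. Later accounts of this convex case include Janková and van de Geer (2018) and Rigollet and Hütter (2023). Lam and Fan (2009, Theorems 1 and 2) carried the argument over to general penalties and added sparsistency. Recent work on nonconvex penalties follows the same route [Das, Banerjee and Bhuyan (2026), Tugnait (2026)].

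The closest work in method is that of Loh and Wainwright (2015, 2017), from whom we take the idea of testing the first-order condition against the estimation error. Their general bound does not imply the theorem of Lam and Fan. It concerns a constrained problem, it needs the concavity of the penalty to be small relative to the curvature of the loss, and it has order $\lambda_n(p_n+s_n)^{1/2}$. In regression, Zhang and Zhang (2012) let the quadratic term and the penalty jointly absorb the noise, and Feng and Zhang (2017) bounded the error of local solutions. Sun et al. (2017) obtained a rate free of logarithms for a multistage convex estimator, by bounding the score only on the true support. We use that device as well.

Our proof rests on two observations. First, with $\Delta=\Omega-\Omega_0$, the gradient of the loss in (1.1) is exactly

$$S-\Omega^{-1}=(S-\Sigma_0)+\Sigma_0\,\Delta\,\Omega^{-1}.\tag{1.2}$$

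Lam and Fan use this formula for a difference of inverses to get an upper bound. It also gives the lower bound, because the last term is $\Delta$ between two positive definite matrices. This replaces the expansion and its remainder. Second, a nondecreasing penalty that is singular at the origin satisfies

$$p'_\lambda(t)\ge\kappa\lambda-\mu t\qquad\text{for all }t\ge0,$$

where $\mu>0$ can be as small as we please, at the cost of a smaller constant $\kappa$. Hence the concavity of the penalty near zero plays no role, and the estimated null entries need not be confined to the region where the penalty is nearly linear. The rate and sparsistency both follow from these two facts.

We write $\|A\|$, $\|A\|_F$ and $\|A\|_{\max}$ for the operator norm, the Frobenius norm and the largest absolute entry, so that $\|A\|_{\max}\le\|A\|\le\|A\|_F$. Also, $\langle A,B\rangle=\operatorname{tr}(A^TB)$ and $W=S-\Sigma_0$.

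**2. Estimation of sparse precision matrix.** We state the conditions, then the two main theorems, and then three examples showing how the original hypotheses have to be read. The theorems are proved in Section 5.

2.1. *Technical conditions.* We assume that $\max_jE\exp(hy_{1j}^2)$ is bounded in $n$ for some $h>0$. A penalty is a continuous nondecreasing function on $[0,\infty)$ that vanishes at zero.

Let $J_1$ and $J_0$ be the sets of off-diagonal positions where $\Omega_0=(\omega^0_{ij})$ is nonzero and zero, respectively, and let $s_n=|J_1|$. With empty maxima taken as zero, put

$$a_n=\max_{J_1}p'_{\lambda_n}(|\omega^0_{ij}|),\qquad b_n=\max_{J_1}|p''_{\lambda_n}(|\omega^0_{ij}|)|,\qquad m_n=\min\Big\{1,\min_{J_1}|\omega^0_{ij}|\Big\},$$

$$\ell_n^2=\log p_n/n,\qquad r_n^2=(p_n+s_n)\ell_n^2,\qquad \varepsilon_n^2=(p_n+s_n)/n+s_na_n^2 .$$

All constants below are positive and free of $n$.

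(A) The eigenvalues of $\Sigma_0$ lie in $[\tau_1,\tau_2]$.

(B) $a_n^2=O(\{1+p_n/(s_n+1)\}\ell_n^2)$, $b_n\to0$ and $m_n/\lambda_n\to\infty$.

(C) $p_{\lambda_n}$ is differentiable on $[0,\infty)$, and $p'_{\lambda_n}(t)\ge c_0\lambda_n$ for $0\le t\le c_0\lambda_n$.

(D) $p''_{\lambda_n}$ exists and is $c_2$-Lipschitz on $(c_1\lambda_n,\infty)$.

These conditions follow Lam and Fan. The bound on $a_n$ is written as in their (2.3) and (B2), and it gives $\varepsilon_n=O(r_n)$. They define $b_n$ without the absolute value, which makes no difference when $r_n\to0$. Indeed, at $\theta=|\omega_{ij}^0|$ we have $0\le p'_{\lambda_n}(\theta+x)\le a_n+p''_{\lambda_n}(\theta)x+c_2x^2$ for all $x>0$, so $p''_{\lambda_n}(\theta)\ge-2(c_2a_n)^{1/2}\to0$.

Their condition (C) is printed as

(C0) $\lim_{t\downarrow0}p_\lambda(t)/(\lambda t)=k>0$.

Their proofs apply it uniformly in $n$ and, for sparsistency, to the derivative. Condition (C) makes this use explicit. It holds for the three penalties above with $c_0=1/2$.

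2.2. *Properties of sparse precision matrix estimation.* Let $K$ be a sufficiently large constant, depending only on $\tau_1$, $\tau_2$, $c_0$ and the tail bound. We consider two ranges for the tuning parameter.

(T1) $r_n=O(\lambda_n)$.

(T2) $\lambda_n\ge K\ell_n$ and $\sup_tp'_{\lambda_n}(t)=O(\lambda_n)$.

THEOREM 1 (Rate of convergence). *Assume* (A)–(D), *$r_n\to0$, and either* (T1) *or* (T2). *With probability tending to one, (1.1) has a local minimizer $\hat\Omega$, and it can be chosen so that*

$$\|\hat\Omega-\Omega_0\|_F^2=O_P(\varepsilon_n^2)=O_P\{(p_n+s_n)\log p_n/n\}.$$

*The same bound holds for every sequence of local minimizers with $\|\hat\Omega-\Omega_0\|=o_P(m_n)$.*

Lam and Fan assume $(p_n+s_n)(\log p_n)^\gamma/n=O(1)$ for some $\gamma>1$, which implies $r_n\to0$. Their general tuning condition is (T1). Their clause for the $L_1$-penalty is a case of (T2), and there $\hat\Omega$ is the unique global minimizer by strict convexity. Condition (T2) also admits SCAD and hard thresholding. For these two penalties $a_n=0$ eventually, so the squared error is $O_P\{(p_n+s_n)/n\}$.

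THEOREM 2 (Sparsistency). *Under the conditions of Theorem 1, let $\hat\Omega$ be any local minimizer with $\|\hat\Omega-\Omega_0\|^2=O_P(\eta_n)$, where $\eta_n\to0$. Then $\hat\Omega$ is sparsistent in each of the following cases:*

(a) *$\ell_n^2+\eta_n=o(\lambda_n^2)$;*

(b) *$p_n\to\infty$, and $\lambda_n\ge K(\ell_n+\|\hat\Omega-\Omega_0\|)$ with probability tending to one;*

(c) *$p_n\to\infty$, $r_n^2+\eta_n=O(\lambda_n^2)$ and $s_na_n^2=o(\lambda_n^2)$.*

Lam and Fan write the hypothesis as $\ell_n^2+\eta_n=O(\lambda_n^2)$. Their argument needs $\lambda_n$ to dominate, as it does in (a) and (b). Case (c) shows that, for SCAD and hard thresholding in growing dimension, their statement holds with an arbitrary implied constant.

The existence claim remains true under the printed condition (C0), with no uniformity at all. The original argument does not reach this case. We include it for completeness and do not use it elsewhere.

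PROPOSITION 1. *Under* (T1), *the existence assertion of Theorem 1, with its rate, holds with* (C0) *in place of* (C).

2.3. *Three examples.* The large constant in (T2), the cases in Theorem 2 and the uniformity in (C) cannot be dropped. Take Gaussian data with $p_n\to\infty$ and $p_n(\log p_n)^2=O(n)$, and write $\hat\Sigma=\hat\Omega^{-1}$. For the $L_1$-penalty, optimality gives $\hat\sigma_{ii}=s_{ii}$ and $|\hat\sigma_{ij}-s_{ij}|\le\lambda_n$, with $\hat\sigma_{ij}=s_{ij}+\lambda_n\operatorname{sgn}(\hat\omega_{ij})$ at nonzero off-diagonal entries.

1. *The constant in* (T2). Use the $L_1$-penalty with $\Sigma_0=I$ and $\lambda_n=\ell_n/4$. Given the $j$th coordinates of the data, the $s_{ij}$ with $i\ne j$ are independent $N(0,s_{jj}/n)$. If $s_{jj}\ge1/2$, each exceeds $2\lambda_n$ in absolute value with probability at least $p_n^{-1/4+o(1)}$. By the binomial Chernoff bound, with probability tending to one every column has at least $p_n^{1/2}$ such entries. Then $\|\hat\Sigma-I\|_F^2\ge p_n^{3/2}\lambda_n^2\gg r_n^2$, which rules out $\|\hat\Omega-I\|_F=O_P(r_n)$.

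2. *The constant in Theorem 2.* Use the $L_1$-penalty with $\lambda_n=r_n$. Let $\Sigma_0$ have diagonal blocks $((3/4)^{|i-j|})_{i,j\le3}$ and $I$. By Theorem 1 we may take $\eta_n=\lambda_n^2$, and $\hat\omega_{12},\hat\omega_{23}<0$ with probability tending to one. If all zeros are recovered, then
$$\hat\sigma_{13}=\frac{\hat\sigma_{12}\hat\sigma_{23}}{\hat\sigma_{22}}=\frac{(s_{12}-\lambda_n)(s_{23}-\lambda_n)}{s_{22}}=s_{13}-\tfrac32\lambda_n+o_P(\lambda_n),$$
contrary to optimality. This is the obstruction studied by Meinshausen (2008) and Ravikumar et al. (2011). Bounded dimension must also be excluded from (c). With SCAD, $\Sigma_0=I_2$ and $\lambda_n=n^{-1/2}$, a diagonal local minimizer requires $|s_{12}|\le n^{-1/2}$, whose probability does not tend to one.

3. *Uniformity in Theorem 2.* Let $\Sigma_0=I$, $\lambda_n=r_n$ and $p_{\lambda_n}(t)=\lambda_nn^{-2}\{1-(1-n^2t)_+^2\}$, which satisfies (C0). Let $\hat\Sigma$ keep only the diagonal of $S$ and the pair $s_{12},s_{21}$. The gradient $S-\hat\Sigma$ vanishes at these positions and is uniformly $o_P(\lambda_n)$ elsewhere. With probability tending to one, $|\hat\omega_{12}|>n^{-2}$, where the penalty is flat. Since the loss is convex, $\hat\Omega$ is then a local minimizer. It satisfies (a) with $\eta_n=\ell_n^2$, but it is not sparsistent.

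**3. Estimation of sparse covariance matrix.** In this section and the next the data are Gaussian, as in the corresponding sections of Lam and Fan. When $\Sigma_0$ itself is sparse, the criterion is

$$q_2(\Sigma)=\operatorname{tr}(S\Sigma^{-1})+\log|\Sigma|+\sum_{i\ne j}p_{\lambda_n}(|\sigma_{ij}|).\tag{3.1}$$

THEOREM 3. *Define the quantities of Section 2.1 from the entries of $\Sigma_0$. Then Theorems 1 and 2 hold for (3.1), with $\hat\Sigma$ and $\Sigma_0$ in place of $\hat\Omega$ and $\Omega_0$.*

This corresponds to Theorems 5 and 6 of Lam and Fan. Their Lemma 3, on the entries of $AWB$ for random $A$ and $B$, is not needed.

**4. Extension to sparse Cholesky decomposition.** Write $T_0\Sigma_0T_0^T=D_0$, with $T_0$ unit lower triangular and $D_0$ positive diagonal. Over pairs $(T,D)$ of this form, the criterion is

$$q_3(T,D)=\operatorname{tr}(T^TD^{-1}TS)+\log|D|+2\sum_{j<i}p_{\lambda_n}(|t_{ij}|).\tag{4.1}$$

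THEOREM 4. *Define the quantities of Section 2.1 from the entries of $T_0$, and assume the conditions of Theorem 1. With probability tending to one, (4.1) has a local minimizer for which $\hat T-T_0$, $\hat D-D_0$ and $\hat T^T\hat D^{-1}\hat T-\Omega_0$ all have Frobenius norm $O_P(\varepsilon_n)$. Theorem 2 holds for any local minimizer of (4.1), with $\hat T$ and $T_0$ in place of $\hat\Omega$ and $\Omega_0$.*

Thus the three problems share one rate and one proof. We do not treat the correlation-based variants of Lam and Fan, or their separate rates for $\hat T$ and $\hat D$.

**5. Proofs.** We begin with three lemmas. The first is the main step, the second concerns the penalty and the third concerns the noise. For positive definite $A$ and $B$, writing $X$ in their eigenbases gives

$$\langle AXB,X\rangle\ge\lambda_{\min}(A)\lambda_{\min}(B)\|X\|_F^2.\tag{5.1}$$

Let $V$ be the space of symmetric matrices or, for Theorem 4, of strictly lower triangular matrices. Let $\Theta_0$ be the true parameter, and consider $q(\Theta)=L(\Theta)+\sum_{i\ne j}p_{\lambda_n}(|\theta_{ij}|)$, with $L$ smooth near

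$$\mathcal B=\{\Theta_0+\Delta:\Delta\in V,\ \|\Delta\|\le\delta_n\}.$$

Write the gradient in $V$ as $\nabla L(\Theta_0+\Delta)=Z+R$, where $Z=\nabla L(\Theta_0)$. For positive constants $\mu$, $M$ and $\kappa$, the properties we need are

$$\langle R,\Delta\rangle\ge2\mu\|\Delta\|_F^2,\qquad\|R\|_{\max}\le M\|\Delta\|\qquad\text{on }\mathcal B,\tag{5.2}$$

$$p'_{\lambda_n}(t)\ge\kappa\lambda_n-\mu t\qquad\text{for }t\ge0,\tag{5.3}$$

$$p'_{\lambda_n}(|\theta^0_{ij}+t|)\le a_n+\mu|t|\qquad\text{for }(i,j)\in J_1,\ |t|\le\delta_n.\tag{5.4}$$

Let $G$ have entries $g_{ij}=(|z_{ij}|-\kappa\lambda_n)_+$ on $J_0$, $g_{ij}=|z_{ij}|+a_n$ on $J_1$, and $g_{ii}=|z_{ii}|$.

LEMMA 1. *Let $\hat\Theta=\Theta_0+\Delta\in\mathcal B$, and assume (5.2) and (5.3).*

(i) *If (5.4) holds and $\hat\Theta$ is a local minimizer of $q$ restricted to $\mathcal B$, then $\|\Delta\|_F\le\|G\|_F/\mu$.*

(ii) *If $\hat\Theta$ is an unrestricted local minimizer and $\|Z\|_{\max}+(M+\mu)\|\Delta\|<\kappa\lambda_n$, then $\hat\Theta$ vanishes on $J_0$.*

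PROOF. (i) The left derivative of $v\mapsto q(\Theta_0+v\Delta)$ at $v=1$ is at most zero. The loss contributes $\langle Z+R,\Delta\rangle$ to it. The penalty contributes $p'_{\lambda_n}(|\Delta_{ij}|)|\Delta_{ij}|$ at a position in $J_0$, and $\pm p'_{\lambda_n}(|\hat\theta_{ij}|)|\Delta_{ij}|$ at a position in $J_1$. By (5.2)–(5.4) and the Cauchy–Schwarz inequality,

$$0\ge\langle R,\Delta\rangle-\sum_{i,j}(g_{ij}+\mu|\Delta_{ij}|)|\Delta_{ij}|\ge\mu\|\Delta\|_F^2-\|G\|_F\|\Delta\|_F.$$

(ii) Suppose $\Delta_{ij}\ne0$ for some $(i,j)\in J_0$. The derivative of $q$ in that coordinate vanishes, so

$$\kappa\lambda_n-\mu\|\Delta\|\le p'_{\lambda_n}(|\Delta_{ij}|)=|(Z+R)_{ij}|\le\|Z\|_{\max}+M\|\Delta\|,$$

which contradicts the hypothesis. □

LEMMA 2. *Assume* (B)–(D) *and fix any $\mu>0$. Then (5.3) holds with $\kappa=c_0\min(1,\mu)$. For large $n$, (5.4) holds if $\delta_n=o(m_n)$, or if $\delta_n\to0$ and $\sup_tp'_{\lambda_n}(t)=O(\lambda_n)$.*

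PROOF. For $t\le c_0\lambda_n$, (5.3) follows from (C). For larger $t$ its right side is negative.

In (5.4), if $|t|\le m_n/2$, the interval between $|\theta^0_{ij}|$ and $|\theta^0_{ij}+t|$ lies above $c_1\lambda_n$. On it $|p''_{\lambda_n}|\le b_n+c_2\delta_n\le\mu$, which suffices. The case $|t|>m_n/2$ arises only under the second hypothesis, and then $\sup p'_{\lambda_n}=o(m_n)$ is eventually below $\mu|t|$. □

LEMMA 3. *Let $\ell_n\le1$. Suppose each entry of $Z$ is an average of $n$ i.i.d. centered variables $X$ with $Ee^{h|X|}\le H$, and put $K_0=(H+3)/h$. Then $\|Z\|_{\max}=O_P(\ell_n)$ and $P(\|Z\|_{\max}>K_0\ell_n)\le2/p_n$. If* (T1) *holds or $\kappa\lambda_n\ge K_0\ell_n$, then $\|G\|_F=O_P(\varepsilon_n)$.*

PROOF. The exponential series gives $Ee^{\pm h\ell_nX}\le1+H\ell_n^2$, hence $Ee^{\pm h\ell_nnz_{ij}}\le p_n^H$. By Markov's inequality and a union bound, $P(\|Z\|_{\max}>x\ell_n)\le2p_n^{H+2-hx}$. This proves the first two claims.

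Since $Ez_{ij}^2\le2H/(h^2n)$, the positions outside $J_0$ contribute $O_P(\varepsilon_n^2)$ to $\|G\|_F^2$. For $J_0$, pass to subsequences on which $p_n$ is bounded or tends to infinity. In the first case the contribution is at most $\|Z\|_F^2=O_P(1/n)$. In the second, $\kappa\lambda_n\ge K_0\ell_n$ eventually, so the contribution is zero with probability tending to one. □

PROOF OF THEOREM 1. By (1.2), $Z=W$ and $R=\Sigma_0\Delta\Omega^{-1}$. When $\|\Delta\|\le1/(2\tau_2)$, the matrix $\Omega$ is positive definite and the eigenvalues of $\Omega^{-1}$ lie in $[\tau_1/2,2\tau_2]$. Hence, by (5.1), property (5.2) holds with $\mu=\tau_1^2/4$ and $M=2\tau_2^2$. Lemma 3 applies to $W$, because $|y_{1i}y_{1j}-\sigma^0_{ij}|\le(y_{1i}^2+y_{1j}^2)/2+\tau_2$. Fix $K>\max(K_0,M+\mu)/\kappa$.

Under (T1) we have $r_n=o(m_n)$, and we take $\delta_n=(r_nm_n)^{1/2}$. Under (T2) we take $\delta_n=r_n^{1/2}$. Let $\hat\Omega$ minimize $q_1$ on the compact set $\mathcal B$. By Lemmas 1–3,

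$$\|\hat\Omega-\Omega_0\|_F\le\|G\|_F/\mu=O_P(\varepsilon_n)=o_P(\delta_n).$$

So, with probability tending to one, $\hat\Omega$ is interior to $\mathcal B$ and is a local minimizer of $q_1$.

For the last assertion, choose $\delta_n=o(m_n)$ such that the given minimizer lies in $\mathcal B$ with probability tending to one, and apply the same lemmas. □

PROOF OF THEOREM 2. Apply Lemma 1(ii) with $\delta_n=1/(2\tau_2)$. In cases (a) and (b), Lemma 3 and the choice of $K$ show that its hypothesis holds with probability tending to one.

In case (c), $\|\hat\Omega-\Omega_0\|=O_P(\lambda_n)=o_P(m_n)$, so Theorem 1 lets us replace $\eta_n$ by $\varepsilon_n^2$. Then (a) applies, since

$$\ell_n^2+\varepsilon_n^2\le r_n^2/p_n+r_n^2/\log p_n+s_na_n^2=o(\lambda_n^2).\qquad\square$$

This completes the proof of the main theorems.

For the two Gaussian extensions we use one published result [Davidson and Szarek (2001), Theorem II.13]. For $p\le n$ and $t>0$, all singular values of an $n\times p$ matrix of independent standard normal variables lie within $\sqrt p+t$ of $\sqrt n$, with probability at least $1-2e^{-t^2/2}$. As $p_n/n\to0$, taking $t=n^{1/4}$ gives $\|W\|=o_P(1)$.

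PROOF OF THEOREM 3. Put $\Sigma=\Sigma_0+\Delta$ and $\Omega=\Sigma^{-1}$. The gradient of the loss is $\Omega(\Delta-W)\Omega$. Since $\Omega_0-\Omega=\Omega\Delta\Omega_0$,

$$Z=-\Omega_0W\Omega_0,\qquad R=\Omega\Delta\Omega+\Omega\Delta\Omega_0W\Omega+\Omega_0W\Omega\Delta\Omega_0.$$

For $\|\Delta\|\le\tau_1/2$, the eigenvalues of $\Omega$ lie in $[1/(2\tau_2),2/\tau_1]$. In both the operator and the Frobenius norm, the last two terms of $R$ together are at most $6\tau_1^{-3}\|W\|$ times the norm of $\Delta$. Applying (5.1) to the first term, we get (5.2) with $\mu=1/(16\tau_2^2)$ and $M=5/\tau_1^2$, with probability tending to one.

Also, $-Z$ is the centered sample covariance matrix of the vectors $\Omega_0y_i\sim N(0,\Omega_0)$, so Lemma 3 applies. The proofs of Theorems 1 and 2 used the loss only through (5.2) and Lemma 3. They now apply, with the radius $1/(2\tau_2)$ replaced by $\tau_1/2$. □

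PROOF OF THEOREM 4. The diagonal entries of $D_0$ are residual variances and lie in $[\tau_1,\tau_2]$. Hence $\|T_0\|^2\le\tau_2/\tau_1$. Let $\mathcal D$ be the set of diagonal matrices with diagonal entries in $[\tau_1/2,2\tau_2]$, and work on the event $\|W\|\le\tau_1/2$.

Fix $D\in\mathcal D$ and regard $q_3/2$ as a function of $T=T_0+\Delta$. Because $T_0\Sigma_0$ is upper triangular, $Z$ and $R$ are the strictly lower triangular parts of $D^{-1}T_0W$ and $D^{-1}\Delta S$. By (5.1), property (5.2) holds with $\mu=\tau_1/(8\tau_2)$ and $M=4\tau_2/\tau_1$. The entries of $Z$ are dominated in absolute value by those of $2\tau_1^{-1}T_0W$, to which Lemma 3 applies. So the bounds on $Z$ and $G$ hold uniformly over $\mathcal D$.

For fixed $T$, the only stationary point in $D$ is the minimizer $\operatorname{diag}(TST^T)$, and

$$TST^T-D_0=T_0WT_0^T+\Delta ST^T+T_0S\Delta^T.\tag{5.5}$$

If $\|\Delta\|=o_P(1)$, this minimizer is interior to $\mathcal D$ with probability tending to one.

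Now minimize $q_3$ over $\mathcal B\times\mathcal D$, with $\delta_n$ as in Theorem 1. Lemma 1(i), with $D=\hat D$, gives $\|\hat T-T_0\|_F=O_P(\varepsilon_n)$. Thus the minimizer is interior with probability tending to one. Each diagonal entry of $T_0WT_0^T$ has second moment $O(1/n)$, so (5.5) gives $\|\hat D-D_0\|_F=O_P(\varepsilon_n)$. The bound for $\hat T^T\hat D^{-1}\hat T$ follows by replacing its factors one at a time, all operator norms being bounded.

Finally, any local minimizer with $\|\hat T-T_0\|=o_P(1)$ has $\hat D\in\mathcal D$ with probability tending to one, by (5.5). The proofs of the last assertion of Theorem 1 and of Theorem 2 then apply with $D=\hat D$. □

PROOF OF PROPOSITION 1. We charge a small fee for each false nonzero, and then show that the fee can be removed. Keep $\mu$, $M$ and $\delta_n=(r_nm_n)^{1/2}$ from Theorem 1. Inequality (5.4) still holds, since its proof did not use (C). Passing to subsequences, put $w=K_0\ell_n$ if $p_n\to\infty$, and $w=0$ if $p_n$ is bounded.

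Let $t_0$ be the largest $t\in[0,2w/\mu]$ with $p_{\lambda_n}(t)\le wt$. Checking the ranges $t\le t_0$, $t_0<t\le2w/\mu$ and $t>2w/\mu$ gives

$$p_{\lambda_n}(t)+wt_0\ge wt-\mu t^2/2\qquad\text{for }t>0.\tag{5.6}$$

Let $\hat\Omega=\Omega_0+\Delta$ minimize on $\mathcal B$ the lower semicontinuous function

$$\tilde q(\Omega)=q_1(\Omega)+wt_0\,\#\{(i,j)\in J_0:\omega_{ij}\ne0\}.$$

Integrate (5.2) and (5.4) along the segment from $\Omega_0$ to $\hat\Omega$, and use (5.6) on $J_0$. With $w$ in place of $\kappa\lambda_n$ in $G$, this yields

$$0\ge\tilde q(\hat\Omega)-\tilde q(\Omega_0)\ge\tfrac12\mu\|\Delta\|_F^2-\|G\|_F\|\Delta\|_F.$$

By the proof of Lemma 3, $\|\Delta\|_F=O_P(\varepsilon_n)=o_P(\delta_n)$. If $t_0=0$, then $\tilde q=q_1$ and we are done.

Otherwise $p_n\to\infty$. Let $N$ be the set of positions in $J_0$ where $\hat\Omega$ vanishes. Changing one symmetric pair in $N$ to $\pm t_0$ keeps us in $\mathcal B$ with probability tending to one, so it cannot decrease $\tilde q$. The penalty and the fee rise by at most $4wt_0$. Along the way, the formula for a difference of inverses shows that each entry of $\nabla L$ moves by at most $2Mt_0$. Therefore, uniformly on $N$,

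$$|\nabla L(\hat\Omega)_{ij}|\le2w+2Mt_0=O(\ell_n)=o(\lambda_n).$$

By (C0) and the continuity of $\nabla L$, for $\Omega$ close enough to $\hat\Omega$, resetting the entries in $N$ to zero does not increase $q_1$. The resulting matrix lies in $\mathcal B$ and pays the same fee as $\hat\Omega$, so its value of $q_1$ is at least $q_1(\hat\Omega)$. Thus $\hat\Omega$ is a local minimizer of $q_1$. □
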